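\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{clm}{Claim}

\newcommand*{\eqdef}{\stackrel{\text{\tiny{def}}}{=}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\1}{\textsf{1}}
\newcommand*{\2}{\textsf{2}}
\newcommand*{\3}{\textsf{3}}

\begin{document}

\title{Splitting a word into identical subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many symbols must be deleted from a word of length $n$ over $k$ letters before the rest splits into $r$ identical subsequences? For all $k>r\ge 2$ we show that the worst-case answer has order $\frac{k-r}{k}n$, with absolute implied constants. For large $r$, almost every word needs that many deletions. In particular, $o(n)$ deletions always suffice if and only if $k\le r$.
\end{abstract}

\section{Introduction}
We write $[k]\eqdef\{1,\dotsc,k\}$, and regard the elements of $[k]^n$ as \emph{words} made of $n$ \emph{symbols}, each carrying one of $k$ \emph{letters}. Any set of symbols of a word, read from left to right, is a \emph{subsequence}. If the symbols are consecutive, it is a \emph{subword}. An \emph{$r$-tuplet} in a word is a collection of $r$ pairwise disjoint subsequences that spell the same word, and we call these subsequences its \emph{copies}. For instance, $\1\2\1\3\2\1\2$ contains three disjoint copies of $\1\2$, which cover every symbol but the $\3$. A $2$-tuplet is known as a pair of \emph{twins}.

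Bukh and Ma \cite{BM} showed that a few words of the same length always include two with a longer common subsequence than letter counts alone provide. A closely related question, due to Axenovich, Person and Puzynina \cite{APP}, looks for the similar objects inside a single word. Let $U_r(w)$ be the least number of symbols of $w$ that an $r$-tuplet leaves uncovered, and put
\[
  U_r(k,n)\eqdef\max_{w\in[k]^n}U_r(w).
\]
Theorems 2 and 3 of \cite{APP} assert that, for fixed $k$ and $r$,
\begin{align}
  U_r(k,n)&=o(n)&&\text{if }k\le r,\label{eq:small}\\
  U_r(k,n)&\le\tfrac{k-r}{k}\,n+o(n)&&\text{if }k>r.\label{eq:large}
\end{align}
The second bound comes from the first by discarding the $k-r$ rarest letters, which looks wasteful. Indeed, Bukh and Zhou \cite{BZ} improved on it for twins, and for $r=2$ and large $k$ their twins are longer by a factor of order $k^{1/3}$.

The published linear lower bounds on $U_r(k,n)$ come from random words. The union bound in \cite{APP} applies when $k>r^{r/(r-1)}$, which is $r+(1+o(1))\ln r$ for large $r$. Bukh and Zhou refined it for twins and obtained $U_2(4,n)\ge0.0136n$ for large $n$, leaving three letters open. See \cite{BR} for later work on three letters, and \cite{DGR,HP,LTW} for tuplets in random words. These results do not locate the alphabet size at which \eqref{eq:small} stops being true. Our main theorem locates it for every $r$, and gives the order of $U_r(k,n)$ beyond that point, uniformly in both parameters.

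\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that, whenever $k>r\ge2$ and $n$ is large in terms of $k$ and $r$,
\[
  U_r(k,n)\ge c\,\frac{k-r}{k}\,n.
\]
\end{thm}

By \eqref{eq:large}, only the value of $c$ can be improved. Thus, in the worst case, no method leaves fewer symbols uncovered than discarding the rarest letters does, apart from a constant factor.

The uniformity in Theorem~\ref{thm:main} is due to the next result, which says that for large $r$ the difficult words are the typical ones.

\begin{thm}\label{thm:random}
There is an $r_0$ with the following property. If $k>r\ge r_0$ and $w$ is a uniformly random element of $[k]^n$, then
\[
  U_r(w)\ge\frac13\cdot\frac{k-r}{k}\,n
\]
with probability tending to $1$ exponentially fast as $n\to\infty$.
\end{thm}

Together with \eqref{eq:small} and \eqref{eq:large}, this determines $U_r(w)$ for a random word up to a factor of $3$ and an additive $o(n)$, for every alphabet size and all large $r$. For $k=r+1$ the expected number of $r$-tuplets that cover a random word entirely is exponentially large (when $r$ divides $n$), so the plain union bound cannot prove Theorem~\ref{thm:random}.

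For small $r$ we do not know how random words behave, and we use a construction instead.

\begin{thm}\label{thm:all}
For every $r\ge2$ there is an $\varepsilon_r>0$ such that $U_r(r+1,n)\ge\varepsilon_rn$ for all large $n$.
\end{thm}

Section~\ref{sec:reductions} derives Theorem~\ref{thm:main} from the other two theorems, and removes very large alphabets from consideration. We prove Theorem~\ref{thm:random} in Section~\ref{sec:random} and Theorem~\ref{thm:all} in Section~\ref{sec:all}; these two sections are independent. Section~\ref{sec:problems} poses two questions. We have nothing to add about the error term in \eqref{eq:small}. Our $r_0$ is very large and our $\varepsilon_r$ are very small, as we have preferred short arguments to good constants.

\section{Reductions}\label{sec:reductions}
\noindent{\it Proof of Theorem~\ref{thm:main} from Theorems \ref{thm:random} and \ref{thm:all}.}
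If $r\ge r_0$, then Theorem~\ref{thm:random} gives the bound with $c=1/3$. If $r<r_0$, then $[r+1]^n\subseteq[k]^n$ implies that $U_r(k,n)\ge\varepsilon_rn\ge\varepsilon_r\frac{k-r}{k}n$. So we may take $c$ to be the least of $1/3$ and the finitely many numbers $\varepsilon_r$ with $r<r_0$.\qed

\bigskip

\noindent{\it Proof of Theorem~\ref{thm:random} for $k>(r+1)^3$.}
There are at most $(r+1)^n$ ways to choose $r$ disjoint sets of positions. If each set has size $\ell$, then they form an $r$-tuplet with probability $k^{-(r-1)\ell}$. A tuplet that leaves fewer than $n/3$ symbols uncovered has $\ell>2n/(3r)$, and hence $(r-1)\ell>n/3$. Therefore $U_r(w)<n/3$ holds with probability at most $\bigl((r+1)k^{-1/3}\bigr)^n$.\qed

\section{The proof of Theorem~\ref{thm:random}}\label{sec:random}
In this section $r$ is large, $r<k\le(r+1)^3$, and $d\eqdef k-r$. We put
\[
  u\eqdef k^{2/r},\qquad v\eqdef0.95,\qquad\theta\eqdef\frac1{100r}.
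\]
Since $(u-1)\ln k=O(r^{-1}\ln^2r)$, we can choose $r_0$ so that $r\ge r_0$ implies
\begin{equation}\label{eq:constants}
  r\ge20,\qquad uv\le1,\qquad u/v\le1.06,\qquad200(u-1)\ln k\le0.01.
\end{equation}

Here is the idea. Fix the word $z$ that the copies spell, and read $w$ from left to right. At each moment every copy is waiting for a particular letter. If these $r$ letters are distinct, then the next symbol is of no use with probability $d/k$. If some of them coincide, then even more letters are useless, but we gain a choice of which copy to advance. We show that this choice does not make up for the loss, once the tuplet is put in a canonical form. It remains to pay for the choice of $z$. A word $z$ with few changes of letter is cheap to specify, whereas every change of letter is met by all $r$ copies and tends to create coincidences. A potential function keeps track of these effects. The use of a lexicographically first tuplet comes from \cite{BZ}, where it is applied to twins.

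\medskip

For each $w\in[k]^n$ fix a word $z=z_1\dotsb z_\ell$ spelled by the copies of a longest $r$-tuplet, so that $U_r(w)=n-r\ell$. A \emph{labeling} gives each symbol of $w$ a label from $\{1,\dotsc,r,\infty\}$ in such a way that, for each $i\in[r]$, the symbols labeled $i$ spell $z$. We use the lexicographically first labeling.

Suppose that we have read a prefix of $w$, in which $t_i$ symbols are labeled $i$. Copy $i$ is \emph{finished} if $t_i=\ell$. Otherwise its \emph{head} is the letter $z_{t_i+1}$, and its \emph{successor} is the letter $z_{t_i+2}$, provided $t_i+2\le\ell$. A letter is \emph{free} if it is not the head of any copy.

\begin{clm}\label{clm:canonical}
Let $x$ be the first symbol after the prefix, and let $a$ be its letter.
\begin{enumerate}
\item[(a)] If $x$ is labeled $\infty$, then $a$ is free.
\item[(b)] If $x$ is labeled $j\in[r]$, and a copy $i<j$ also has head $a$, then after $x$ the label $j$ occurs again before the label $i$ does.
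\end{enumerate}
\end{clm}
\begin{proof}
Suppose that copy $i$ has head $a$, and that the label of $x$ is larger than $i$. Let $x'$ be the first symbol after $x$ that is labeled $i$; its letter is $a$. Exchange the labels of $x$ and $x'$. Copy $i$ still spells $z$. If $x$ was labeled $\infty$, no other copy is affected. If $x$ was labeled $j$, and no symbol between $x$ and $x'$ is labeled $j$, then copy $j$ still spells $z$ too. In either case we would have a lexicographically smaller labeling.
\end{proof}

We now describe, for a given $z$, a process that can generate every word to which this $z$ was assigned. A \emph{state} consists of the numbers $t_1,\dotsc,t_r$ and a set $P$ of ordered pairs of copies. If $(i,j)\in P$, we say that $i$ is \emph{blocked} by $j$. A copy is \emph{active} if it is neither finished nor blocked. Initially all $t_i$ are zero and $P$ is empty. There are two kinds of \emph{moves}.
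\begin{itemize}
\item A \emph{skip} outputs a free letter, and does not change the state.
\item An \emph{advance} of an active copy $j$ outputs its head and increases $t_j$ by one. It deletes from $P$ any pair of the form $(\,\cdot\,,j)$. Furthermore, if before the move some active copy $i<j$ had the same head as $j$, it adds to $P$ the pair $(i,j)$ with the least such $i$.
\end{itemize}
By induction, each copy blocks at most one copy and is blocked by at most one copy, and no blocked copy is finished. By Claim~\ref{clm:canonical}, the labeling of $w$ is a legal sequence of $n$ moves. This sequence has $U_r(w)$ skips, and its output is $w$.

An advance is a \emph{turn} if the copy has a successor that differs from its head. Define the \emph{weight} of a move to be $1/8$ for a skip, $u$ for a turn, and $1$ for any other advance.

In a given state, let $F$ be the set of free letters, and let $D$ be $r$ minus the number of distinct heads. Thus
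\[
  \abs{F}=d+D.
\]
Let $s_b$ be the number of copies whose successor is the letter $b$, and put $S\eqdef\sum_{b\in F}s_b$. The \emph{potential} of the state is
\[
  \Phi\eqdef(2/3)^{\abs{P}}\,v^{D}\,e^{\theta S}.
\]
Each of $\abs{P}$, $D$ and $S$ lies between $0$ and $r$, so $\Phi$ is bounded above and below by positive numbers that depend only on $r$.

\begin{clm}\label{clm:potential}
In every state, the sum over all legal moves of
\[
  (\text{weight of the move})\cdot\frac{\Phi(\text{new state})}{\Phi(\text{old state})}
\]
is at most $r+d/4$.
\end{clm}
\begin{proof}
The skips contribute $(d+D)/8$. The advance of an active copy $j$ contributes $g_je_j$, where
\[
  g_j\eqdef(2/3)^{\Delta\abs{P}},\qquad e_j\eqdef(\text{weight})\cdot v^{\Delta D}e^{\theta\Delta S},
\]
and $\Delta$ denotes the change caused by the move. All sums over $j$ below range over the active copies.

We begin with the factors $g_j$, which are at most $3/2$. Let $f$ be the number of finished copies, and let $B$ be the set of active copies that share their head with a smaller active copy. There are $r-\abs{P}-f$ active copies, and they have $r-\abs{P}-f-\abs{B}$ distinct heads. Hence $D\le\abs{P}+f+\abs{B}$. Checking the four cases, we see that
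\[
  g_j\le1+\tfrac12\cdot\mathbf{1}[j\text{ blocks a copy}]-\tfrac13\cdot\mathbf{1}[j\in B].
\]
At most $\abs{P}$ copies block another, and therefore
\begin{equation}\label{eq:g}
  \sum_jg_j\le r-\abs{P}-f+\tfrac12\abs{P}-\tfrac13\abs{B}\le r-\tfrac13D.
\end{equation}

Next we treat the factors $e_j$. Call an unfinished copy \emph{lonely} if no other copy has the same head. A letter that is the head of $h\ge2$ copies contributes $h-1\ge h/2$ to $D$, so at most $2D$ unfinished copies are not lonely.

Let $a$ be the head of $j$, and let $b$ be its successor, if it has one. The advance of $j$ removes $b$ from $F$ if it was there. It can add only the letter $a$ to $F$, and only if $j$ is lonely. It also changes the successor of no copy other than $j$. Consequently
\[
  \Delta S\le\mu_j-s_b\cdot\mathbf{1}[b\in F],\qquad\text{where}\quad\mu_j\eqdef1+s_a\cdot\mathbf{1}[j\text{ is lonely}],
\]
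and the term involving $b$ is read as zero if there is no successor. Lonely copies have distinct heads, so $\sum_j\mu_j\le2r$. As $\theta\mu_j\le1$, we have $e_j\le e_j'\,(1+2\theta\mu_j)$, where
\[
  e_j'\eqdef(\text{weight})\cdot v^{\Delta D}\exp\bigl(-\theta s_b\cdot\mathbf{1}[b\in F]\bigr).
\]
There are four cases, in which we use \eqref{eq:constants}.
\begin{itemize}
\item If $j$ is not lonely, then $\Delta D\ge-1$, and $e_j'\le u/v\le1.06$.
\item If $j$ is lonely and the move is not a turn, then $\Delta D\ge0$, and $e_j'\le1$.
\item If $j$ is lonely and turns to a letter $b\notin F$, then $\Delta D=1$, and $e_j'=uv\le1$.
\item If $j$ is lonely and turns to a letter $b\in F$, then $\Delta D=0$, and $e_j'=ue^{-\theta s_b}\le u$. This exceeds $1$ only when $s_b<\theta^{-1}\ln u=200\ln k$. At most $200\abs{F}\ln k$ copies have a free successor $b$ with $s_b$ that small.
\end{itemize}
Writing $y_+$ for $\max(y,0)$, we obtain
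\begin{align*}
  \sum_j(e_j-1)_+&\le2D\cdot0.06+200(d+D)(u-1)\ln k+1.06\cdot2\theta\cdot2r\\
  &\le0.13D+0.01d+0.05.
\end{align*}
Combining this with \eqref{eq:g}, we find that the sum in the claim is at most
\[
  \frac{d+D}{8}+r-\frac D3+\frac32\,(0.13D+0.01d+0.05)\le r+0.14d+0.075.
\]
Since $d\ge1$, the claim follows.
\end{proof}

Define the weight of a sequence of moves to be the product of the weights of its moves. By Claim~\ref{clm:potential} and induction, for each $z$ the total weight of the legal sequences of $n$ moves is at most $C(r+d/4)^n$, where $C$ depends only on $r$.

Let $T(z)$ be the number of indices $t$ with $z_t\ne z_{t+1}$. In the sequence of moves that outputs $w$, each of the $r$ copies makes exactly $T(z)$ turns. The weight of this sequence is thus
\[
  8^{-U_r(w)}u^{rT(z)}=8^{-U_r(w)}k^{2T(z)}.
\]
Distinct words with the same $z$ come from distinct sequences. Moreover, for $1\le\ell\le n/r$,
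\[
  \sum_{z\in[k]^\ell}k^{-2T(z)}=k\Bigl(1+\frac{k-1}{k^2}\Bigr)^{\ell-1}\le ke^{n/(rk)},
\]
and the same bound holds for $\ell=0$. Summing over all $z$, we arrive at
\[
  \sum_{w\in[k]^n}8^{-U_r(w)}\le C(n+1)k\,e^{n/(rk)}\Bigl(r+\frac d4\Bigr)^n.
\]
Now $r+d/4=k\bigl(1-\frac{3d}{4k}\bigr)$, and so Markov's inequality yields
\[
  \Pr\Bigl[U_r(w)\le\frac{dn}{3k}\Bigr]\le C(n+1)k\exp\left(\frac nk\Bigl(d\ln2-\frac{3d}4+\frac1r\Bigr)\right).
\]
The exponent is negative because $\frac34-\ln2>\frac1{20}\ge\frac1r$. Theorem~\ref{thm:random} is proved.

\section{The proof of Theorem~\ref{thm:all}}\label{sec:all}
In this section $k\eqdef r+1$, and
\[
  K\eqdef(30rk)^2,\qquad R\eqdef20rk^2K.
\]

Our word is assembled from periodic words that alternate on widely different scales. Such words have few common subsequences other than those with long runs; this was used in \cite{BZ,BM}. Bukh, Guruswami and H{\aa}stad \cite{BGH} concatenated them according to an outer word over a large alphabet in order to build deletion codes, and we do likewise. The difference is that we make the faster alternating pieces much shorter. A piece then gets little help from the faster ones, because they have too few symbols. It also gets too little help from the slower ones, because a copy that stays on one letter collects only a $1/k$ fraction of the piece, and $r<k$. This forces all $r$ copies to visit most pieces together. A separator placed between two such pieces must then lose a symbol.

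\medskip

For $i\in[K]$ put $\rho_i\eqdef R^{2i}$ and $\tau_i\eqdef R^{K+1-i}$, and let
\[
  B_i\eqdef(\1^{\rho_i}\2^{\rho_i}\dotsb\textsf{k}^{\rho_i})^{\tau_i},
\]
where a power denotes repetition. The length of $B_i$ is $L_i\eqdef k\rho_i\tau_i=kR^{K+1+i}$. The \emph{separator} is the word
\[
  G\eqdef\1^M\,\3\,\2^M,\qquad\text{where }M\eqdef2rL_K.
\]
Let $m\eqdef\lfloor n/(3M)\rfloor$, and assume that $m\ge10$. A \emph{chain} of size $\nu$ in a word $\sigma\in[K]^m$ consists of indices $p_1<\dotsb<p_\nu$ and $p_1'<\dotsb<p_\nu'$ such that $p_j<p_j'$ and $\sigma_{p_j}=\sigma_{p_j'}$ for all $j$.

\begin{clm}\label{clm:outer}
There is a $\sigma\in[K]^m$ in which every chain has size less than $3m/\sqrt K$.
\end{clm}
\begin{proof}
Pick $\sigma$ uniformly at random, and let $\nu\eqdef\lceil3m/\sqrt K\rceil$. For any choice of the indices, the edges $p_jp_j'$ form a union of disjoint paths. So the indices form a chain with probability $K^{-\nu}$. The expected number of chains of size $\nu$ is at most $\binom m\nu^2K^{-\nu}\le(e/3)^{2\nu}<1$.
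\end{proof}

Fix such a $\sigma$, and let
\[
  w\eqdef B_{\sigma_1}\,G\,B_{\sigma_2}\,G\dotsb B_{\sigma_m}\,G.
\]
This word has at most $3Mm\le n$ symbols. We bring its length up to $n$ by appending $\2$'s to the last separator. The subword $B_{\sigma_p}$ is the $p$'th \emph{block}, and $\sigma_p$ is its \emph{type}.

Consider an $r$-tuplet in $w$ that leaves $U$ symbols uncovered. Its $t$'th \emph{tuple} is the set consisting of the $t$'th symbols of the $r$ copies. All symbols of a tuple carry the same letter. By the $j$'th \emph{member} of a tuple we mean its $j$'th symbol from the left. Each copy moves to the right as $t$ increases, and hence, for every $j$, so does the $j$'th member of the $t$'th tuple.

Call a block \emph{closed} if some tuple lies entirely inside it, and \emph{open} otherwise.

\begin{clm}\label{clm:separator}
A separator that lies between two closed blocks contains an uncovered symbol.
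\end{clm}
\begin{proof}
Let the separator be $G$, with the block $B$ on its left and the block $B'$ on its right. A tuple that meets $G$ comes after any tuple inside $B$, and before any tuple inside $B'$. It is therefore contained in $BGB'$. Suppose that all of $G$ is covered, and let $\pi$ be the tuple containing the only $\3$ of $G$. The remaining members of $\pi$ lie in $B$ or $B'$.

Assume that the last member of $\pi$ is in $B'$, and consider a tuple containing one of the $\2$'s of $G$. If it comes after $\pi$, then its last member is in $B'$. If it comes before $\pi$, then its first member is a $\2$ to the left of the $\3$ of $G$, and so is in $B$. Thus each such tuple meets $B$ or $B'$. There are at most $2L_K$ such tuples, and they cover at most $2(r-1)L_K<M$ symbols of $G$. This is a contradiction.

Otherwise the first member of $\pi$ is in $B$, and the mirror image of this argument applies to the $\1$'s of $G$.
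\end{proof}

Call a tuple \emph{far of type $i$} if all its members lie in blocks of type $i$, but not all in the same block. Let $d_i$ be the number of these tuples.

\begin{clm}\label{clm:far}
We have $\sum_id_i/L_i\le3m/\sqrt K$.
\end{clm}
\begin{proof}
Form a bipartite graph on two copies of $[m]$, by joining $p$ on the left to $p'$ on the right whenever some far tuple has its first member in the $p$'th block and its last member in the $p'$'th block. First and last members move to the right together, so every matching in this graph is a chain in $\sigma$. By Claim~\ref{clm:outer} and K\H{o}nig's theorem, the graph has a vertex cover of size less than $3m/\sqrt K$. Give each far tuple of type $i$ the weight $1/L_i$. A block of type $i$ meets at most $L_i$ tuples, so each vertex of the cover accounts for total weight at most $1$.
\end{proof}

Let $o_i$ be the number of open blocks of type $i$, and let $U^{(i)}$ be the number of uncovered symbols in them.

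\begin{clm}\label{clm:open}
For every $i\in[K]$,
\[
  \frac{o_i}{k}\le\frac{U^{(i)}}{L_i}+\frac{rd_i}{L_i}+\frac{2rkm}{R}.
\]
\end{clm}
\begin{proof}
A tuple that meets an open block of type $i$ is of at least one of three kinds:
\begin{enumerate}
\item[(i)] it is far of type $i$;
\item[(ii)] it meets a block of a type smaller than $i$;
\item[(iii)] it meets a separator, or a block of a type larger than $i$.
\end{enumerate}
Tuples of the first kind cover $rd_i$ symbols. The blocks of smaller types have total length at most $mL_i/R$, so tuples of the second kind cover at most $rmL_i/R$ symbols.

We turn to the third kind. A block of a type larger than $i$ consists of at most $k\tau_i/R$ single-letter subwords, and a separator consists of $3\le k\tau_i/R$ of them. There are at most $2km\tau_i/R$ such subwords in all. For each of them, and each $j\in[r]$, the tuples whose $j$'th member lies in that subword are consecutive and have the same letter. Merging those intervals of tuples that overlap, we partition the tuples of the third kind into at most $2krm\tau_i/R$ intervals, each having a single letter.

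Fix $j\in[r]$. The $j$'th members of the tuples in one interval span a subword of $w$, and different intervals give disjoint subwords. Intersecting these subwords with the open blocks of type $i$ produces at most $2krm\tau_i/R+m$ nonempty pieces, of total length at most $o_iL_i$. A subword of $B_i$ of length $\ell$ contains any given letter at most $\ell/k+\rho_i$ times. Hence the number of $j$'th members of tuples of the third kind that lie in open blocks of type $i$ is at most
\[
  \frac{o_iL_i}{k}+\rho_i\Bigl(\frac{2krm\tau_i}{R}+m\Bigr)\le\frac{o_iL_i}{k}+(2r+1)\frac{mL_i}{R}.
\]
Summing over $j$, and adding the first two kinds and the uncovered symbols, we get
\[
  o_iL_i\le U^{(i)}+rd_i+\frac rk\,o_iL_i+r(2r+2)\frac{mL_i}{R}.
\]
As $k=r+1$, this is the desired inequality.
\end{proof}

Let $o\eqdef\sum_io_i$ be the number of open blocks. Adding the inequalities of Claim~\ref{clm:open}, and using Claim~\ref{clm:far} and $L_i\ge1$, we have
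\[
  o\le kU+\frac{3rk}{\sqrt K}\,m+\frac{2rk^2K}{R}\,m=kU+\frac m5.
\]
At least $m-1-2o$ separators lie between two closed blocks. By Claim~\ref{clm:separator},
\[
  U\ge m-1-2o\ge\frac{3m}5-1-2kU\ge\frac m2-2kU.
\]
Therefore $U\ge m/(5k)$. Since $m=\lfloor n/(3M)\rfloor$, Theorem~\ref{thm:all} holds with $\varepsilon_r=1/(16kM)$.

\section{Two problems}\label{sec:problems}
The words of Section~\ref{sec:all} are far from random, and the proof of Theorem~\ref{thm:random} needs $r$ to be large in order to spread the cost of specifying $z$ among the copies. What is the least $r$ for which a random word over $r+1$ letters has $U_r(w)=\Omega(n)$? For $r=2$ this is the question of Dudek, Grytczuk and Ruci\'nski \cite{DGR} about twins in random ternary words, which our arguments leave open.

The other problem concerns the factor of $3$ between Theorem~\ref{thm:random} and \eqref{eq:large}. Is it true that
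\[
  \liminf_{n\to\infty}\frac{U_r(r+1,n)}{n}=\frac{1+o(1)}{r}\qquad\text{as }r\to\infty?
\]
The constant $1/3$ arises from the weight $1/8$ of a skip, and to reach the constant $1$ by our method one would have to let that weight tend to $1$. Claim~\ref{clm:potential} does not survive this, since the saving of $D/3$ in \eqref{eq:g} would no longer pay for the $D$ additional free letters.

\begin{thebibliography}{9}

\bibitem{APP} M.~Axenovich, Y.~Person and S.~Puzynina, A regularity lemma and twins in words, \emph{J. Combin. Theory Ser. A} \textbf{120} (2013), 733--743.

\bibitem{BR} A.~Basu and A.~Ruci\'nski, How far are ternary words from shuffle squares?, \emph{Ars Math. Contemp.} \textbf{25}.

\bibitem{BGH} B.~Bukh, V.~Guruswami and J.~H{\aa}stad, An improved bound on the fraction of correctable deletions, \emph{IEEE Trans. Inform. Theory} \textbf{63} (2017), 93--103.

\bibitem{BM} B.~Bukh and J.~Ma, Longest common subsequences in sets of words, \emph{SIAM J. Discrete Math.} \textbf{28} (2014), 2042--2049.

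\bibitem{BZ} B.~Bukh and L.~Zhou, Twins in words and long common subsequences in permutations, \emph{Israel J. Math.} \textbf{213} (2016), 183--209.

\bibitem{DGR} A.~Dudek, J.~Grytczuk and A.~Ruci\'nski, Long twins in random words, arXiv:2112.14197.

\bibitem{HP} X.~He and L.~Post, Asymptotically half of binary words are shuffle squares, arXiv:2512.12077.

\bibitem{LTW} E.~Liu, L.~Tang and J.~Wan, Results on long twins in random words and permutations, arXiv:2510.04335.

\end{thebibliography}

\end{document}
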